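\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ovr}{\Ov{\vr}}
\newcommand{\ovt}{\Ov{\vt}}
\newcommand{\tvt}{\tilde{\vt}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
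\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\newcommand{\jump}[1]{\left[\int_\Omega #1 \dx\right]_{0}^{\tau}}
\newcommand{\ess}{\mathbf{1}_{\rm ess}}
\newcommand{\res}{\mathbf{1}_{\rm res}}

\title{A short proof of the Oberbeck--Boussinesq limit\\ with a non--local boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system in a periodic layer with prescribed boundary temperature, at low Mach and Froude numbers. Bella, Feireisl, and Oschmann proved that weak solutions with well prepared data converge strongly to the solution of the Oberbeck--Boussinesq system with a non--local boundary condition. We give a short proof of their theorem in its full generality. It rests on one modulated energy inequality, from which the non--local term is absent, and one application of Gr\"onwall's lemma. It needs no preliminary uniform estimates and no extraction of weak limits.
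\end{abstract}

\section{Introduction}

In Rayleigh--B\'enard convection, a layer of compressible fluid moves under gravity between two plates kept at given temperatures. We take the flow to be horizontally periodic, so that it fills
\[
\Omega=(\R/\mathbb{Z})^{d-1}\times(0,1),\qquad d=2,3,\qquad |\Omega|=1.
\]
If the Mach number is $\ep$ and the Froude number is $\sqrt\ep$, then the density $\vr$, the temperature $\vt$, and the velocity $\vu$ obey the \emph{Navier--Stokes--Fourier (NSF) system}:
\begin{mdframed}
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p&=\Div\bS+\frac1\ep\vr\Grad G,\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa\Grad\vt}{\vt}\Big)&=\frac1\vt\Big(\ep^2\,\bS:\Grad\vu+\frac{\kappa|\Grad\vt|^2}{\vt}\Big),\\
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}&=\vt_B=\ovt+\ep\Theta_B .
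\end{aligned}
\end{equation}
\end{mdframed}
Here $G=G(x)$ is the gravitational potential, $\Theta_B=\Theta_B(x)$, $\ovt>0$ is a constant, and $\kappa=\kappa(\vt)$ is the heat conductivity. The viscous stress is
\[
\bS=\bS(\vt,\Grad\vu)=2\mu(\vt)\,\mathbb{D}^0\vu+\eta(\vt)\Div\vu\,\mathbb{I},\qquad
\mathbb{D}^0\vu=\frac12(\Grad\vu+\Grad^t\vu)-\frac1d\Div\vu\,\mathbb{I}.
\]
The pressure $p$, the internal energy $e$, and the entropy $s$ are functions of $(\vr,\vt)$ that satisfy Gibbs' equation $\vt\,\mathrm{d}s=\mathrm{d}e+p\,\mathrm{d}(1/\vr)$.

\subsection{Asymptotic limit}

Let $\ovr>0$ be the mean density. As $\ep\to0$, one expects
\[
\vr\approx\ovr+\ep r,\qquad \vt\approx\ovt+\ep\TT,\qquad \vu\approx\vU.
\]
A bar over a constitutive function will denote its value at $(\ovr,\ovt)$. The limit depends on the constants
\begin{equation}\label{coef}
\alpha=\frac{\Ov{\partial_\vt p}}{\ovr\;\Ov{\partial_\vr p}},\qquad
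c_p=\Ov{\partial_\vt e}+\frac{\ovt\alpha}{\ovr}\,\Ov{\partial_\vt p},\qquad
\lambda=\frac{\ovt\alpha}{\ovr c_p}\,\Ov{\partial_\vt p}<1 .
\end{equation}

\subsection{Limit system}

For a thermally insulated fluid, Feireisl and Novotn\'y \cite{FN09}, \cite[Chapter~5]{FNbook} derived the classical \emph{Oberbeck--Boussinesq (OB) system}. Bella, Feireisl, and Oschmann \cite{BFO} discovered that prescribing the boundary temperature changes the answer. The OB system is then solved by $r$, $\vU$, and $\Theta=\TT-\lambda\intO{\TT}$, and its boundary condition is non--local:
\begin{mdframed}
\begin{equation}\label{OB}
\begin{aligned}
\Div\vU=0,\qquad \ovr\,D_t\vU+\Grad\Pi&=\Div\bS(\ovt,\Grad\vU)+r\Grad G,\\
\ovr c_p\,D_t\Theta-\ovr\,\ovt\alpha\,\vU\cdot\Grad G&=\Ov\kappa\,\Delta\Theta,\\
\Ov{\partial_\vr p}\,\Grad r+\Ov{\partial_\vt p}\,\Grad\Theta&=\ovr\,\Grad G,\qquad \intO{r}=0,\\
\vU|_{\partial\Omega}=0,\qquad \Theta|_{\partial\Omega}&=\Theta_B-\frac{\lambda}{1-\lambda}\intO{\Theta},
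\end{aligned}
\end{equation}
where $D_t=\partial_t+\vU\cdot\Grad$.
\end{mdframed}

Their main result, \cite[Theorem~4.1]{BFO}, is strong convergence for well prepared data on the life span of the strong solution of \eqref{OB}. The proof has three stages. A first relative energy estimate gives uniform bounds. Weak limits are then extracted. A second relative energy estimate, in which the non--local term is cancelled against the boundary heat flux, identifies these limits.

Gwiazda, Oschmann, and Wr\'oblewska-Kami\'nska \cite{GOW} extended this approach to magnetic fluids. Fanelli and Feireisl \cite{FF} treated ill prepared data with slip boundary conditions, by a different method that yields weak convergence to a weak solution.

\subsection{The strategy of the convergence proof}

We reprove \cite[Theorem~4.1]{BFO} directly from the weak formulation. Three observations shorten the argument.
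\begin{enumerate}
\item We modulate the energy by terms that are \emph{linear} in the density and the entropy, and take their coefficients from the limit solution. The non--local term then enters only as a function of time multiplied by $\intO{(\vr-\ovr)}=0$. The remaining algebra is the symmetry of one bilinear form.
\item We split the range of $(\vr,\vt)$ at the shrinking distance $\ep^{1/4}$ from $(\ovr,\ovt)$. Inside, the constitutive functions can be linearized. Outside, the energy dominates them. All linearization errors are thus estimated pointwise.
\item We work on the time interval where a continuous majorant of the error is at most $1$. There the uniform bounds hold by definition, and Gr\"onwall's lemma shows that this interval is the whole of $[0,T)$.
\end{enumerate}

The underlying tools are known. Relative, or modulated, energies go back to Dafermos \cite{Daf}; see also Brenier \cite{Bre}. They were adapted to the NSF system in \cite{FN12}, and to Dirichlet data by Chaudhuri and Feireisl \cite{CF}. From \cite[Chapter~5]{FNbook} we take the function $H$ of Section~\ref{B} and its coercivity, the idea of essential and residual sets, and the use of the linearized entropy in the limit equation (see also \cite[Section~2]{GOW}). The work of gravity is absorbed by means of the continuity equation, as in \cite[Section~5]{BFO}. Our contribution is the arrangement 1--3.

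Sections \ref{L} and \ref{S} describe the solutions of the two systems, and Section~\ref{M} states the theorem. The energy inequality is derived in Section~\ref{B}, and the proof is finished in Section~\ref{C}.

\section{Weak solutions to the primitive system}\label{L}

We use the weak solutions of \cite{CF}, \cite[Definition~2.1]{BFO}. We list only the requirements that we need, in the time--integrated form obtained by cutting off the test functions at $t=\tau$. The entropy inequality, which also belongs to that definition, will not be used.

\begin{Definition}[\textbf{Weak solution}]\label{D}
A weak solution of \eqref{NSF} on $(0,T)$ has $\vr\ge0$ and $\vt>0$ a.e., $\vu\in L^2(0,T;W^{1,2}_0(\Omega;\R^d))$, and $\vt-\vt_B\in L^2(0,T;W^{1,2}_0(\Omega))$. It satisfies the following relations for a.a.\ $\tau\in(0,T)$. All integrals are understood to converge absolutely, and values at $t=0$ are computed from the initial data.
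\begin{itemize}
\item \emph{Equation of continuity.} For $\varphi\in C^1([0,T]\times\Ov\Omega)$,
\begin{equation}\label{wC}
\jump{\vr\varphi}=\intQ{\vr(\partial_t\varphi+\vu\cdot\Grad\varphi)}.
\end{equation}
\item \emph{Momentum equation.} For $\bfphi\in C^1_c([0,T]\times\Omega;\R^d)$,
\begin{equation}\label{wM}
\jump{\vr\vu\cdot\bfphi}=\intQ{\Big(\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)+\frac{p}{\ep^2}\Div\bfphi-\bS:\Grad\bfphi+\frac\vr\ep\Grad G\cdot\bfphi\Big)}.
\end{equation}
\item \emph{Ballistic energy inequality.} For $\tvt\in C^1([0,T]\times\Ov\Omega)$ with $\tvt>0$ and $\tvt|_{\partial\Omega}=\vt_B$,
\begin{multline}\label{wB}
\jump{\Big(\frac12\vr|\vu|^2+\frac{\vr e-\tvt\vr s}{\ep^2}\Big)}
+\intQ{\frac{\tvt}{\vt}\Big(\bS:\Grad\vu+\frac{\kappa|\Grad\vt|^2}{\ep^2\vt}\Big)}\\
\le\intQ{\Big(\frac1\ep\vr\vu\cdot\Grad G-\frac{\vr s}{\ep^2}(\partial_t\tvt+\vu\cdot\Grad\tvt)+\frac{\kappa\Grad\vt\cdot\Grad\tvt}{\ep^2\vt}\Big)}.
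\end{multline}
\end{itemize}
\end{Definition}

\subsection{Constitutive relations}

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$ independent of $\ep$, and $f\simeq g$ if $f\lesssim g\lesssim f$. As in \cite{BFO}, with $Z=\vr\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{eos}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad \vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$ and
\begin{equation}\label{eosP}
\begin{gathered}
P(0)=0,\quad P'>0,\quad 0<\tfrac53P(Z)-ZP'(Z)\lesssim Z\ \ (Z>0),\quad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\\
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0.
\end{gathered}
\end{equation}
The transport coefficients are continuous, and
\begin{equation}\label{tr}
\mu\simeq1+\vt,\qquad 0\le\eta\lesssim1+\vt,\qquad \kappa\simeq1+\vt^\beta,\quad\beta\ge2.
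\end{equation}
This includes the coefficients of \cite{BFO}, which are of class $C^1$ with $\beta>6$. For those, global weak solutions are constructed in \cite[Theorem~4.2]{CF}.

By \eqref{eosP}, $p_\infty Z^{5/3}\le P(Z)\lesssim1+Z^{5/3}$ and $0\le\mathcal S(Z)\lesssim1+1/Z$. Thus, with $W=1+\vr^{5/3}+\vt^4$,
\begin{equation}\label{gr}
\partial_\vr p>0,\qquad \vr\,\partial_\vt e\ge4a\vt^3,\qquad 1+\vr e\simeq W,\qquad 0\le p\lesssim W,\qquad 0\le\vr s\lesssim W^{3/4}.
\end{equation}
The functions $p$, $\vr e$, $\vr s$ are extended to $\vr=0$ by continuity.

For \emph{fixed} $\ep$ and $\tau<T$, inequality \eqref{wB} with $\tvt=\ovt+\ep\Theta_B$ shows that the energy and the dissipation are finite. Hence
\begin{equation}\label{fin}
\vr|\vu|^2+W\in L^\infty(0,\tau;L^1(\Omega)),\qquad \vt^{\beta/2}-\tvt^{\beta/2}\in L^2(0,\tau;W^{1,2}_0(\Omega)).
\end{equation}
In particular, $\vr$, $\vr\vu$, $\vr s$ lie in $L^\infty(0,\tau;L^{5/4}(\Omega))$, while $p$, $\vr\vu\otimes\vu$, $\vr s\vu$, $\bS$, and $\kappa\Grad\vt/\vt$ are integrable on $(0,\tau)\times\Omega$.

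\section{Strong solutions to the target system}\label{S}

A solution of \eqref{OB} is \emph{strong} on $[0,T]$ if, for all $1\le q<\infty$,
\begin{equation}\label{reg}
\vU,\Theta\in W^{1,q}(0,T;L^q(\Omega))\cap L^q(0,T;W^{2,q}(\Omega)),\qquad \Pi\in L^q(0,T;W^{1,q}(\Omega)).
\end{equation}
By the parabolic Sobolev embedding, $\vU,\Theta\in C([0,T];C^1(\Ov\Omega))$. For the data of Theorem~\ref{MT} below, a strong solution exists for every $T<T_{\max}$, where $T_{\max}>0$, and $T_{\max}=\infty$ if $d=2$. This is due to Abbatiello and Feireisl \cite{AF} for harmonic $G$; see \cite[Section~3]{BFO} for the general statement. Our proof applies to any solution in the class \eqref{reg} and makes no other use of this result.

We now rewrite \eqref{OB}. Put
\[
A=\Ov{\partial_\vr p}/\ovr>0,\qquad B=\ovr\;\Ov{\partial_\vt e}/\ovt>0,\qquad \Gamma=\Ov{\partial_\vt p}/\ovr,
\]
and, for $z\in\R^2$,
\[
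\ell_p(z)=Az_1+\Gamma z_2,\qquad \ell_s(z)=Bz_2-\Gamma z_1,\qquad Q(z)=\tfrac12(Az_1^2+Bz_2^2).
\]
Gibbs' equation gives $\partial_\vt s=\partial_\vt e/\vt$ and $\partial_\vr s=-\partial_\vt p/\vr^2$. Therefore $\ell_p$ and $\ell_s$ are the differentials of $p/\ovr$ and $\vr(s-\Ov s)$ at $(\ovr,\ovt)$. They satisfy
\begin{equation}\label{sym}
\ell_s(z)\,z_2'+z_1\,\ell_p(z')=Az_1z_1'+Bz_2z_2'=\ell_s(z')\,z_2+z_1'\,\ell_p(z).
\end{equation}
Given a strong solution, set
\begin{equation}\label{defT}
\TT=\Theta+\frac{\lambda}{1-\lambda}\intO{\Theta},\qquad y=(r,\TT),\qquad \pi=\ell_p(y),\qquad \sigma=\ell_s(y).
\end{equation}

\begin{Lemma}[\textbf{Entropy form of the target system}]\label{LOB}
There is a function $\chi=\chi(t)$ such that
\[
\pi=G+\chi(t),\qquad D_t\sigma=\frac{\Ov\kappa}{\ovt}\,\Delta\TT,\qquad \TT|_{\partial\Omega}=\Theta_B .
\]
\end{Lemma}

\begin{proof}
The third line of \eqref{OB} gives the first claim, with $\chi=\intO{(\Gamma\TT-G)}$. By \eqref{coef}, we have $\Gamma/A=\ovr\alpha$, $B+\Gamma^2/A=\ovr c_p/\ovt$, and $\Gamma^2/A=\lambda\ovr c_p/\ovt$. Since $\Theta=\TT-\lambda\intO{\TT}$,
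\[
\sigma=\Big(B+\frac{\Gamma^2}{A}\Big)\TT-\frac\Gamma A\,\pi=\frac{\ovr c_p}{\ovt}\,\Theta-\ovr\alpha\Big(G-\intO{G}\Big).
\]
The other two claims are now the heat equation and the boundary condition in \eqref{OB}.
\end{proof}

For $G\in W^{1,\infty}(\Omega)$, it follows that $y$ and $\Grad y$ are bounded, and that $\partial_ty\in L^q((0,T)\times\Omega)$ for all $q<\infty$.

\section{Asymptotic limit, main result}\label{M}

\begin{mdframed}
\begin{Theorem}[\textbf{Singular limit}]\label{MT}
Assume \eqref{eos}--\eqref{tr}, $G\in W^{1,\infty}(\Omega)$, and $\Theta_B\in C^2(\Ov\Omega)$. Let $(\vr_\ep,\vt_\ep,\vu_\ep)$ be weak solutions of \eqref{NSF} on $(0,T)$ with initial data
\[
\ovr+\ep\vr_{0,\ep},\qquad \ovt+\ep\vt_{0,\ep},\qquad \vu_{0,\ep},\qquad\text{where}\quad\intO{\vr_{0,\ep}}=0 .
\]
Suppose that $(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep})$ is bounded in $L^\infty(\Omega)$ and converges in $L^1(\Omega)$ to $(r_0,\TT_0,\vU_0)$, where $\TT_0,\vU_0\in W^{2,q}(\Omega)$ for all $q<\infty$ and
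\[
\Div\vU_0=0,\qquad \vU_0|_{\partial\Omega}=0,\qquad \TT_0|_{\partial\Omega}=\Theta_B,\qquad
\Ov{\partial_\vr p}\,\Grad r_0+\Ov{\partial_\vt p}\,\Grad\TT_0=\ovr\,\Grad G .
\]
Let $(r,\Theta,\vU)$ be a strong solution of \eqref{OB} on $[0,T]$ with $\vU(0)=\vU_0$ and $\Theta(0)=\TT_0-\lambda\intO{\TT_0}$; thus any $T<T_{\max}$ is allowed. Define $\TT$ by \eqref{defT}. Then, as $\ep\to0$,
\begin{align*}
\frac{\vr_\ep-\ovr}{\ep}\to r,\quad \frac{\vt_\ep-\ovt}{\ep}\to\TT&\quad\text{in }L^\infty(0,T;L^{4/3}(\Omega)),\\
\sqrt{\vr_\ep}\,\vu_\ep\to\sqrt{\ovr}\,\vU&\quad\text{in }L^\infty(0,T;L^2(\Omega;\R^d)),\\
\vu_\ep\to\vU,\quad \frac{\vt_\ep-\ovt}{\ep}\to\TT&\quad\text{in }L^2(0,T;W^{1,2}(\Omega)).
\end{align*}
\end{Theorem}
\end{mdframed}

The first two lines contain \cite[Theorem~4.1]{BFO}, which has $L^1$ in place of $L^{4/3}$.

From now on we drop the index $\ep$ from the weak solution and take $\ep$ small. Constants may depend on $T$, the data, and the strong solution. The symbol $o(1)$ stands for numbers that tend to zero with $\ep$ and do not depend on $t$, $x$, or $\tau$.

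\section{Basic energy estimates}\label{B}

Let $\Ov g=\Ov e-\ovt\,\Ov s+\Ov p/\ovr$ and $H=\vr e-\ovt\vr s-\Ov g\vr+\Ov p$. We introduce the scaled quantities
\[
y_\ep=(R,\theta)=\Big(\frac{\vr-\ovr}\ep,\frac{\vt-\ovt}\ep\Big),\qquad
\Sigma=\frac{\vr(s-\Ov s)}{\ep},\qquad h=\frac H{\ep^2},
\]
the linearization errors
\[
\zeta=\Sigma-\ell_s(y_\ep),\qquad \xi=\frac{p-\Ov p}{\ep\ovr}-\ell_p(y_\ep),
\]
and $\vv=\vu-\vU$, $\tvt=\ovt+\ep\TT$. The \emph{modulated energy} is
\begin{equation}\label{E}
\cE=\intO{\Big(\frac12\vr|\vv|^2+E\Big)},\qquad E=h-\Sigma\TT-R\pi+Q(y).
\end{equation}

\subsection{Coercivity}

Call $(t,x)$ \emph{essential} if $|(\vr-\ovr,\vt-\ovt)|\le\ep^{1/4}$, and \emph{residual} otherwise. We measure the distance to the limit by
\[
\cN=\intO{\Big(\frac12\vr|\vv|^2+N\Big)},\qquad N=Q(y_\ep-y)\,\ess+h\,\res .
\]

\begin{Lemma}[\textbf{Pointwise bounds}]\label{LP}
We have $N\ge0$ and
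\begin{gather}
|E-N|+|\xi|\le o(1)(1+N),\qquad |\zeta|\le o(1)(1+N)^{3/4},\label{P1}\\
|y_\ep-y|\le C\sqrt N\,\ess+o(1)N^{3/4},\qquad \res\le o(1)N.\label{P2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $z=(\vr-\ovr,\vt-\ovt)=\ep y_\ep$. By Gibbs' equation, $H(\cdot,\ovt)$ vanishes at $\ovr$ together with its derivative, its second derivative is $\partial_\vr p/\vr$, and $\partial_\vt H=(1-\ovt/\vt)\vr\,\partial_\vt e$. Hence
\[
H=\int_{\ovr}^{\vr}(\vr-b)\frac{\partial_\vr p(b,\ovt)}{b}\,\mathrm{d}b+\int_{\ovt}^{\vt}(b-\ovt)\frac{\vr\,\partial_\vt e(\vr,b)}{b}\,\mathrm{d}b .
\]
This gives $H=Q(z)+o(|z|^2)$ as $z\to0$. The first integral is a strictly convex function of $\vr$ with minimum $0$ at $\ovr$. By \eqref{gr}, the second is at least $4a\int_{\ovt}^\vt(b-\ovt)b^2\,\mathrm{d}b$. So $H$ is bounded away from zero outside any neighborhood of $z=0$. Also $H\ge cW-CW^{3/4}$ for some $c>0$, again by \eqref{gr}. These three facts imply
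\begin{equation}\label{H}
H\gtrsim\min\{|z|^2,1\}\,W .
\end{equation}

At essential points $|z|\le\ep^{1/4}$, so that
\[
|h-Q(y_\ep)|\le o(1)|y_\ep|^2,\qquad |\zeta|+|\xi|\le o(1)|y_\ep|,\qquad |y_\ep|^2\lesssim1+N .
\]
Moreover, \eqref{sym} with the arguments $y_\ep$, $y$ gives $E-N=h-Q(y_\ep)-\zeta\TT$. The claims follow.

At residual points, \eqref{H} gives $1\le W\lesssim\ep^{3/2}N$. By \eqref{gr},
\[
1+|y_\ep|+|\Sigma|\lesssim\frac{W^{3/4}}{\ep}\lesssim\ep^{1/8}N^{3/4},\qquad \frac{|p-\Ov p|}\ep\lesssim\frac W\ep\lesssim\ep^{1/2}N .
\]
As $y$ is bounded, the claims follow here as well.
\end{proof}

\subsection{Modulated energy inequality}

Viscosity and heat conduction contribute terms of the same form. Put
\[
(m_1,X_1,Y_1)=(2\mu(\vt),\,\mathbb{D}^0\vu,\,\mathbb{D}^0\vU),\qquad (m_2,X_2,Y_2)=(\kappa(\vt)/\vt,\,\Grad\theta,\,\Grad\TT),
\]
and
\[
k_i=\frac{\tvt}{\vt}\,m_i,\qquad F_i=k_i|X_i|^2-(m_i+\Ov m_i)\,X_i\cdot Y_i+\Ov m_i|Y_i|^2,\qquad i=1,2.
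\]

\begin{Proposition}\label{PE}
For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{MEI}
\cE(\tau)+\intQ{(F_1+F_2)}\le\cE(0)+\int_0^\tau(\cR_1+\cR_2+\cR_3)\dt,
\end{equation}
where
\begin{align*}
\cR_1&=-\intO{\big(\vr\,\vv\otimes\vv:\Grad\vU+(\Sigma-\sigma)\,\vv\cdot\Grad\TT\big)},\\
\cR_2&=-\intO{\big(\zeta\,D_t\TT+\ep R\,\vv\cdot D_t\vU\big)},\\
\cR_3&=-\intO{\big((\Pi-Q(y))\Div\vu+\ell_p(y_\ep-y)\,D_tr\big)}.
\end{align*}
\end{Proposition}

\begin{proof}
The integrability recorded after \eqref{fin} permits the test functions used below. Indeed, \eqref{wC} extends by density to $\varphi\in W^{1,q}((0,T)\times\Omega)$ for large $q$. In \eqref{wM} and \eqref{wB}, we mollify $\vU$ and $\tvt$ in time. This preserves the boundary values; the functions and their gradients converge uniformly, and the time derivatives converge in every $L^q$, $q<\infty$. In \eqref{wM} we also cut off $\vU$ near $\partial\Omega$. Since $|\vU|\lesssim\operatorname{dist}(x,\partial\Omega)$, the gradients stay bounded, and dominated convergence applies.

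\medskip\noindent\textbf{Step 1:} Mass conservation gives $\intO{R}=0$. As $\pi=G+\chi(t)$,
\begin{equation}\label{mass}
\intO{R\,G}=\intO{R\,\pi},\qquad \intO{R\,\vU\cdot\Grad G}=\intO{R\,D_t\pi}.
\end{equation}
Add \eqref{wB}, with $\tvt=\ovt+\ep\TT$, to \eqref{wC}, with $\varphi=(\Ov s\,\TT-G)/\ep-\Ov g/\ep^2$. The work of gravity cancels, and we get
\begin{multline*}
\jump{\Big(\frac12\vr|\vu|^2+h-\Sigma\TT-R\pi\Big)}+\intQ{\big(k_1|X_1|^2+k_2|X_2|^2\big)}\\
\le\intQ{\big(m_2X_2\cdot Y_2-\Sigma\,(D_t\TT+\vv\cdot\Grad\TT)\big)}.
\end{multline*}
Here we have discarded the non--negative contribution of the bulk viscosity.

Next, subtract \eqref{wM}, with $\bfphi=\vU$, from \eqref{wC}, with $\varphi=\frac12|\vU|^2$. Using $\Div\vU=0$, $\intO{\vU\cdot\Grad G}=0$, and \eqref{mass}, we find
\[
\jump{\Big(\frac12\vr|\vU|^2-\vr\vu\cdot\vU\Big)}
=\intQ{\big(m_1X_1\cdot Y_1-\vr\vv\cdot(D_t\vU+\vv\cdot\Grad\vU)-R\,D_t\pi\big)}.
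\]
Finally, \eqref{sym} gives
\begin{equation}\label{dQ}
D_tQ(y)=\sigma D_t\TT+rD_t\pi,\qquad \Grad Q(y)=\sigma\Grad\TT+r\Grad G,
\end{equation}
and therefore
\[
\jump{Q(y)}=\intQ{(\sigma D_t\TT+rD_t\pi)}.
\]
The sum of the three relations is
\begin{equation}\label{sum}
\cE(\tau)-\cE(0)+\sum_{i=1}^2\intQ{\big(k_i|X_i|^2-m_iX_i\cdot Y_i\big)}
\le-\intQ{\big(\vr\,\vv\otimes\vv:\Grad\vU+I+J\big)},
\end{equation}
where
\[
I=(\Sigma-\sigma)D_t\TT+(R-r)D_t\pi,\qquad J=\vv\cdot(\Sigma\Grad\TT+\vr D_t\vU).
\]

\medskip\noindent\textbf{Step 2:} We have $\Sigma-\sigma=\ell_s(y_\ep-y)+\zeta$. Identity \eqref{sym}, with the arguments $y_\ep-y$ and $D_ty$, yields
\[
I=\zeta D_t\TT+\ell_p(y_\ep-y)D_tr+(\theta-\TT)D_t\sigma .
\]
The limit momentum equation and \eqref{dQ} yield
\[
J=(\Sigma-\sigma)\vv\cdot\Grad\TT+\ep R\,\vv\cdot D_t\vU-\vv\cdot\Grad(\Pi-Q(y))+\vv\cdot\Div\bS(\ovt,\Grad\vU).
\]
By Lemma~\ref{LOB}, $D_t\sigma=\Ov m_2\Delta\TT$. Since $\theta-\TT$ and $\vv$ vanish on $\partial\Omega$, the last terms of $I$ and $J$ integrate over $\Omega$ to
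\[
-\intO{\Ov m_2(X_2-Y_2)\cdot Y_2}\qquad\text{and}\qquad-\intO{\Ov m_1(X_1-Y_1)\cdot Y_1}.
\]
Moved to the left--hand side of \eqref{sum}, they complete $F_2$ and $F_1$. After an integration by parts in the term containing $\Pi$, what remains on the right is $\cR_1+\cR_2+\cR_3$.
\end{proof}

\subsection{Dissipation}

Let $V_i=X_i-Y_i\ess$ and $\cD=\intO{(k_1|V_1|^2+k_2|V_2|^2)}$.

\begin{Lemma}\label{LD}
For a.a.\ $t\in(0,T)$,
\[
\intO{(F_1+F_2)}\ge\frac14\cD-o(1)(1+\cN),\qquad
\|\vv\|^2_{W^{1,2}(\Omega)}+\|\theta-\TT\|^2_{W^{1,2}(\Omega)}\lesssim\cD+\cN .
\]
\end{Lemma}

\begin{proof}
By \eqref{tr}, we have $k_i\gtrsim1$, $m_i^2/k_i=\vt m_i/\tvt\lesssim1+\vt^\beta$, and $k_2\gtrsim\vt^{\beta-2}$. The fields $Y_i$ are bounded. At essential points, $k_i$ and $m_i$ tend uniformly to $\Ov m_i$, so
\[
F_i=k_i|V_i|^2+(2k_i-m_i-\Ov m_i)V_i\cdot Y_i+(k_i-m_i)|Y_i|^2\ge\frac12k_i|V_i|^2-o(1).
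\]
At residual points $V_i=X_i$, and Young's inequality gives
\[
F_i\ge\frac12k_i|V_i|^2-\frac{(m_i+\Ov m_i)^2}{2k_i}|Y_i|^2\ge\frac12k_i|V_i|^2-C(1+\vt^\beta).
\]
Now $|\Grad(\vt^{\beta/2}-\tvt^{\beta/2})|^2\lesssim\ep^2(k_2|V_2|^2+1)$. By Poincar\'e's inequality and \eqref{P2},
\[
\intO{(1+\vt^\beta)\res}\lesssim\intO{\res}+\intO{|\vt^{\beta/2}-\tvt^{\beta/2}|^2}\lesssim o(1)\cN+\ep^2(\cD+1).
\]
This proves the first claim.

For the second, note that $|X_i-Y_i|^2\lesssim k_i|V_i|^2+\res$. Now use \eqref{P2}, Poincar\'e's inequality, and the identity
\[
2\intO{|\mathbb{D}^0\vv|^2}=\intO{\Big(|\Grad\vv|^2+\Big(1-\frac2d\Big)|\Div\vv|^2\Big)},
\]
which holds in $W^{1,2}_0(\Omega;\R^d)$ by integration by parts.
\end{proof}

\section{Convergence to the target system}\label{C}

\noindent\textbf{Step 1: The majorant.}
We have $\TT(0)=\TT_0$. Also $r(0)=r_0$, since both functions have zero mean and the same gradient. For small $\ep$, every point is essential at $t=0$. The initial data converge in $L^2(\Omega)$, being bounded and convergent in $L^1(\Omega)$. Hence $\cN(0)\to0$.

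By \eqref{P1}, $|\cE-\cN|\le o(1)(1+\cN)$, also at $t=0$. Proposition~\ref{PE} and Lemma~\ref{LD} therefore provide numbers $0<\omega_\ep\to0$ such that
\begin{equation}\label{maj}
\cN(\tau)+\int_0^\tau\cD\dt\le\Phi(\tau):=\omega_\ep\Big(1+\int_0^\tau\cN\dt\Big)+4\int_0^\tau(\cR_1+\cR_2+\cR_3)\dt
\end{equation}
for a.a.\ $\tau\in(0,T)$. By \eqref{fin}, $\Phi$ is continuous on $[0,T)$. Moreover, $\Phi(0)=\omega_\ep<1$. Let
\[
T_\ep=\sup\{\tau<T\ :\ \Phi\le1\text{ on }[0,\tau]\}>0 .
\]

In Steps 2 and 3, all time norms are taken over $(0,T_\ep)$. There $\cN\le1$ and $\int\cD\dt\le1$. Thus Lemmas \ref{LP} and \ref{LD} show that
\begin{equation}\label{ub}
\begin{gathered}
\|\vr|\vu|^2\|_{L^\infty L^1}+\|y_\ep\|_{L^\infty L^{4/3}}+\|\vu\|_{L^2W^{1,2}}+\|\theta\|_{L^2W^{1,2}}\lesssim1,\\
\|\zeta\|_{L^\infty L^{4/3}}+\|\xi\|_{L^\infty L^1}\le o(1).
\end{gathered}
\end{equation}
In particular, $\vu$ and $\vv$ are bounded in $L^2L^6$, $\vr\vu$ is bounded in $L^\infty L^1$, and $|\bS|\lesssim(1+\vt)|\Grad\vu|$ is bounded in $L^1L^1$.

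\medskip\noindent\textbf{Step 2: The terms $\cR_1$ and $\cR_2$.}
At essential points $\vr\ge\ovr/2$. So \eqref{P1} and \eqref{P2} give
\[
|\Sigma-\sigma|=|\ell_s(y_\ep-y)+\zeta|\le C\sqrt{\vr N}+o(1)(1+N)^{3/4}.
\]
As $\Grad\vU$ and $\Grad\TT$ are bounded, H\"older's inequality yields
\[
|\cR_1|\le C\cN+o(1)\|\vv\|_{L^4},\qquad
|\cR_2|\le\|\zeta\|_{L^{4/3}}\|D_t\TT\|_{L^4}+\ep\|R\|_{L^{4/3}}\|\vv\|_{L^6}\|D_t\vU\|_{L^{12}} .
\]
By \eqref{reg} and \eqref{ub},
\begin{equation}\label{R12}
\int_0^\tau\big(|\cR_1|+|\cR_2|\big)\dt\le C\int_0^\tau\cN\dt+o(1)\qquad\text{for }\tau<T_\ep .
\end{equation}

\medskip\noindent\textbf{Step 3: The term $\cR_3$.}
For $\tau<T_\ep$, consider the linear functionals
\[
\Lambda_{\ep,\tau}(\phi,f)=\intQ{\big(\phi\Div\vu+\ell_p(y_\ep-y)f\big)}
\]
on $L^2((0,T)\times\Omega)\times L^4((0,T)\times\Omega)$. By \eqref{ub}, their norms are bounded uniformly in $\ep$ and $\tau$. Consequently, the pairs $(\phi,f)$ for which
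\begin{equation}\label{van}
\sup_{\tau<T_\ep}|\Lambda_{\ep,\tau}(\phi,f)|\to0\quad\text{as }\ep\to0
\end{equation}
form a closed subspace.

Let $\phi$ and $\bfphi$ be smooth and compactly supported in $(0,T)\times\Omega$. Inserting $\vr=\ovr+\ep R$ in \eqref{wC}, we obtain
\[
\ovr\intQ{\phi\Div\vu}=\ep\intQ{R\,(\partial_t\phi+\vu\cdot\Grad\phi)}-\ep\jump{R\phi}=O(\ep).
\]
Next, multiply \eqref{wM} by $\ep$. By Step 1, every term is $O(\ep)$ except those with the pressure and with $\ovr\Grad G=\ovr\Grad\pi$. Hence
\[
\ovr\intQ{\big(\ell_p(y_\ep-y)+\xi\big)\Div\bfphi}
=\intQ{\Big(\frac{p-\Ov p}{\ep}\Div\bfphi+\ovr\,\Grad G\cdot\bfphi\Big)}=O(\ep).
\]
Both bounds are uniform for a.a.\ $\tau<T_\ep$, and so for all $\tau<T_\ep$ by continuity. Since $\xi\to0$ in $L^\infty L^1$, the pair $(\phi,\Div\bfphi)$ satisfies \eqref{van}.

The functions $\phi$ are dense in $L^2$. The $L^4$--closure of the functions $\Div\bfphi$ contains every $f\in L^4$ with $\intO{f}=0$ for a.a.\ $t$. This follows from the Hahn--Banach theorem: a function in $L^{4/3}$ that annihilates all $\Div\bfphi$ depends on $t$ only, and so annihilates $f$.

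Now $\intO{D_tr}=0$, because $\intO{r}=0$, $\Div\vU=0$, and $\vU|_{\partial\Omega}=0$. Thus \eqref{van} holds for the pair $(\Pi-Q(y),D_tr)$. In other words,
\begin{equation}\label{R3}
\Big|\int_0^\tau\cR_3\dt\Big|\le o(1)\qquad\text{for }\tau<T_\ep .
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
By \eqref{maj}, \eqref{R12}, and \eqref{R3},
\[
0\le\Phi(\tau)\le o(1)+C\int_0^\tau\Phi\dt\qquad\text{for }\tau<T_\ep .
\]
Gr\"onwall's lemma gives $\Phi\le o(1)$ on $[0,T_\ep)$. If $T_\ep<T$, continuity would force $\Phi(T_\ep)=1$, which is impossible for small $\ep$. Hence $T_\ep=T$, and \eqref{maj} shows that
\[
\operatorname*{ess\,sup}_{(0,T)}\cN+\int_0^T\cD\dt\to0 .
\]

The first line of the conclusion of Theorem~\ref{MT} now follows from \eqref{P2}, and the third from Lemma~\ref{LD}. The second follows from
\[
\big|\sqrt\vr\,\vu-\sqrt{\ovr}\,\vU\big|^2\le2\vr|\vv|^2+2\ep|R|\,|\vU|^2 .
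\]
This completes the proof of Theorem~\ref{MT}. \qed

\end{document}
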